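\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\red}{/\!/}

\title{The Isomorphisms of Weight Varieties and Polygon Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Torelli theorem for symplectic reductions of coadjoint orbits by
arbitrary connected subgroups. Under a bound on the codimension of the
unstable and non-free locus, every holomorphic isomorphism between two
reductions lifts to the orbits. The reduction therefore determines the orbit as
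a complex manifold, the subgroup, and the chamber of the level. For weight
varieties and polygon spaces built from generic orbits, in every Lie type, it is
enough that the non-stable locus contain no divisor. We classify these spaces up
to isomorphism and find their automorphism groups.
\end{abstract}

\section{Introduction}\label{se:intro}

Let a compact connected group $K$ act effectively on a K\"ahler manifold $Y$ with
moment map $\phi$, and let $H$ be the complexification of $K$. The reduction of
$Y$ at a central level $\mu$ is
$$X=Y\red H(\mu):=\phi^{-1}(\mu)/K.$$
In this article $Y$ is a coadjoint orbit of a compact semisimple group, that is,
a flag manifold $G/P$. The group $H\subset G$ is any connected reductive
subgroup, and $\mu$ may be a singular value. When $H$ is a maximal torus, $X$ is
a {\em weight variety} \cite{Kn}. When $Y$ is a product of $n$ coadjoint orbits
of $K$ and the action is diagonal, $X$ is a {\em polygon space}. These are the
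geometric models for weight multiplicities and tensor product multiplicities.

The topology of $X$ can be computed from the pair $(Y,H)$ \cite{Ki,TW}. Explicit
presentations of the cohomology rings of weight varieties were given by Goldin
\cite{Go} for $SU(n)$, and by Goldin and Mare \cite{GM} in all types. We take up
the converse question: can the pair be recovered from $X$? Sometimes it cannot.
By the Gelfand--MacPherson correspondence, a space of $n$ points in $\C P^{k-1}$
is also a torus quotient of a Grassmannian, and also a space of $n$ points in
$\C P^{n-k-1}$ \cite{DO,HK}.

The closest earlier results concern special families. Skorobogatov \cite{Sk}
found the automorphisms of torus quotients of $G/P$ for $P$ maximal. Bolognesi
and Massarenti \cite{BM} found those of the equilateral polygon spaces for
$SU(2)$. Farber, Hausmann and Sch\"utz \cite{FHS} showed that the cohomology ring
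of an $SU(2)$ polygon space with at least five sides determines its chamber. For
general $H$, Sepp\"anen and Tsanov \cite{ST} described the Picard group and the
Mori chambers of $X$ when the unstable locus of $G/B$ contains no divisor.

We need a little notation. We take the level and the symplectic class to be
rational, so that they define an ample $H$-linearized line bundle up to
multiples. By a {\em level} we mean this whole datum. Let $Y^{ss}$ be the
semistable set. Let $U\subset Y^{ss}$ be the open set of stable points with
trivial stabilizer, and put
$$c:=\operatorname{codim}(Y\setminus U).$$
All dimensions are complex. Let $\pi_i:Y\to Y_i$, $i\in I$, be the elementary
contractions of $Y$, each of which forgets one step of the flag. Let $m$ be the
largest dimension of their fibers. For a generic orbit $G/B$ we have $m=1$.

\begin{definition}
A level is {\em movable} if $c\geq2$, and {\em deep} if $c\geq m+2$. A Zariski
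open set is {\em big} if its complement has codimension at least $2$. A {\em
pseudo-isomorphism} is a birational map which restricts to an isomorphism between
big open sets.
\end{definition}

Our main results are as follows.

\begin{theorem}\label{th:main}
Suppose that each of the pairs $(Y,H)$ and $(Y',H')$ has at least one deep level.
Let $X$ and $X'$ be their reductions at any movable levels. Then every
pseudo-isomorphism $f:X\dashrightarrow X'$ is induced by an isomorphism
$g:Y\to Y'$ with $gHg^{-1}=H'$, and $g$ is unique up to $H$. The map $f$ is an
isomorphism if and only if $g(Y^{ss})=Y'^{ss}$.

In particular, the group of pseudo-automorphisms of $X$ is $N(H)/H$, where $N(H)$
is the normalizer of $H$ in $\Aut(Y)$. The group $\Aut(X)$ is the stabilizer of
$Y^{ss}$ in $N(H)/H$.
\end{theorem}

For the two classical families, no deep level is needed. Let $G$ be simple with
trivial center. Write $T$ for a maximal torus, $W$ for the Weyl group, $s_i$ for
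the simple reflections, and $\omega_i^\vee$ for the fundamental coweights. Write
$\mathcal O_\lambda$ for the orbit through a dominant weight $\lambda$.

\begin{theorem}\label{th:classical}
Consider the following varieties, for all simple $G$.
\begin{enumerate}
\item[(a)] The weight varieties $\mathcal O_\lambda\red T(\mu)$ with $\lambda$
regular and
\begin{equation}\label{eq:movable}
\langle w\mu,\omega_i^\vee\rangle<\langle s_i\lambda,\omega_i^\vee\rangle
\qquad\mbox{for all }w\in W\mbox{ and all }i.
\end{equation}
\item[(b)] The polygon spaces
$(\mathcal O_{\lambda_1}\times\dots\times\mathcal O_{\lambda_n})\red G$ of
dimension at least $2$, with all $\lambda_p$ regular and with big stable set.
\end{enumerate}
The conclusions of Theorem \ref{th:main} hold for any two of them. The group of
pseudo-automorphisms is $W\rtimes\Out(G)$ in case (a), and $S_n\times\Out(G)$ in
case (b). Two of these varieties are isomorphic if and only if they belong to the
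same case, with the same $G$ and the same $n$, and an element of this finite
group carries one semistable set to the other.
\end{theorem}

Condition (\ref{eq:movable}) says exactly that the stable set is big. For $SU(n)$
with $\lambda_1>\dots>\lambda_n$, it asks that for each $k<n$ the sum of the $k$
largest entries of $\mu$ be less than
$\lambda_1+\dots+\lambda_{k-1}+\lambda_{k+1}$. The automorphisms can be read from
the presentations in \cite{Go,GM}.

\begin{corollary}\label{co:kernel}
In case (a), suppose that $\mu$ is a regular value. Then $\Aut(X)$ is the
subgroup of $W\rtimes\Out(G)$ which preserves the kernel of the Kirwan map
$\kappa:H_T^*(\mathcal O_\lambda;\mathbb Q)\to H^*(X;\mathbb Q)$.
\end{corollary}

\begin{remark}
These theorems concern holomorphic maps; we do not classify reductions up to
diffeomorphism. We also do not treat levels that are not movable, where lifting
can fail. The bound $m+2$ cannot be lowered to $m$ (Section
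\ref{se:degenerate}), and we do not know whether $m+1$ suffices.
\end{remark}

Two classical facts are used throughout. The first makes the problem algebraic
\cite{Ki,MFK,Lu}.

\begin{theorem}[Kempf--Ness, Kirwan, Mumford, Luna]
The reduction $X$ is a normal projective variety, and there is a good quotient
$q:Y^{ss}\to X$. The set $q(U)$ is open and smooth, its preimage is $U$, and
$U\to q(U)$ is a principal $H$-bundle.
\end{theorem}

The second lets us compute normalizers \cite{D2}.

\begin{theorem}[Demazure]\label{th:demazure}
If $G$ is semisimple with trivial center, then $\Aut(G/B)=\Aut(G)$.
\end{theorem}

For a torus, the bundle $U\to q(U)$ is a sum of line bundles, so it is visible in
the Cox ring of $X$ \cite{HuK,Sk}. For a nonabelian group it is not. The
contribution of this article is a way to recover this bundle for any $H$. We
first show that the fibrations $\pi_i$ descend to fibrations of $X$ which can be
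recognized intrinsically. The bundle has a canonical parallel transport along
each of them. Composing these transports along a Bott--Samelson variety produces
the lift. Recognizing forgetful maps is also the strategy of Bruno and Mella
\cite{BrM} for $\overline{M}_{0,n}$. Bott--Samelson varieties are used in
\cite{OSWW} to characterize $G/B$ by its $\C P^1$-fibrations.

\section{The Fibrations of Flag Manifolds}\label{se:flag}

\subsection{Lines and Divisors}

Write $Y=G/P$, and let $I$ index the simple roots which are not roots of the Levi
subgroup of $P$. For $i\in I$, adding the $i$th root to the Levi subgroup gives a
parabolic subgroup $P_i\supset P$, and $Y_i=G/P_i$. Let $m_i\geq1$ be the
dimension of the fibers of $\pi_i$, so that $m=\max m_i$. A {\em line of type
$i$} is a translate of the Schubert curve $\overline{Bs_iP}/P$. We use the
following standard facts.
\begin{enumerate}
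\item A line of type $l$ is contracted by $\pi_i$ if and only if $l=i$.
\item An effective divisor on $Y$ is either ample or the pullback of a divisor on
some $Y_i$.
\item A general translate of a curve in a flag manifold lies in any given big
open set \cite{Kl}.
\item If an element of $G$ fixes $b\in Y_i$, then it fixes a point of
$\pi_i^{-1}(b)$. Indeed it lies in a Borel subgroup of the stabilizer of $b$.
\end{enumerate}

We also use Hartogs' principle: on a complex manifold, a holomorphic map to an
affine variety extends across analytic subsets of codimension $2$. In particular,
such a map is constant if it is defined on a big open subset of a connected
projective manifold.

\subsection{Galleries and Principal Bundles}

The next lemma is a version, for big open sets, of the principle that a bundle
which is trivial on lines is trivial (compare \cite{AW}).

\begin{lemma}\label{le:gallery}
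Let $\Omega\subset Y$ be a big open set. Put
$\Omega_i=\Omega\times_{Y_i}\Omega$, with projections $p_1,p_2$ to $\Omega$.
\begin{enumerate}
\item Let $E$ be a holomorphic principal bundle on $\Omega$ whose structure group
is affine algebraic. If $p_1^*E\cong p_2^*E$ on every $\Omega_i$, then $E$ is
trivial.
\item If a holomorphic map $\psi$ on $\Omega$ satisfies $\psi p_1=\psi p_2$ on
every $\Omega_i$, then $\psi$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\dim Y$. Choose a reduced word $s_{a_1}\cdots s_{a_N}$ for the shortest
Weyl group element which indexes the open Schubert cell of $Y$. Let $Z$ be the
variety of sequences $(b_0,\dots,b_N)$ in $G/B$ such that $b_{k-1}$ and $b_k$ lie
in the same fiber of the $a_k$th $\C P^1$-fibration of $G/B$. Let $e_k:Z\to Y$
send a sequence to the image of $b_k$.

Each $e_k$ is $G$-equivariant, hence a fiber bundle. Therefore
$Z^\circ=\bigcap_ke_k^{-1}(\Omega)$ is big in $Z$. Fix a general $b_0$, and let
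$Z_0$ be the set of sequences starting at $b_0$. Then $Z_0\cap Z^\circ$ is big in
$Z_0$. The variety $Z_0$ is a Bott--Samelson variety, and $e_N:Z_0\to Y$ is proper
and birational \cite{D1}. Hence $e_N$ has an inverse
$$\Omega_0\longrightarrow Z_0\cap Z^\circ$$
over some big open set $\Omega_0\subset\Omega$.

If $a_k\notin I$, then $e_{k-1}=e_k$. If $a_k\in I$, then $(e_{k-1},e_k)$ maps
$Z^\circ$ to $\Omega_{a_k}$. In case (1) it follows that $e_N^*E\cong e_0^*E$ on
$Z^\circ$. Since $e_0$ is constant on $Z_0$, the bundle $E$ has a section over
$\Omega_0$. This section extends to $\Omega$ by Hartogs' principle, applied in
local trivializations. In case (2) we get $\psi e_N=\psi e_0$ on $Z^\circ$. So
$\psi$ is constant on $\Omega_0$, and hence on $\Omega$.
\end{proof}

\subsection{Two Conditions on the Subgroup}

For a nonempty $H$-invariant affine open set $A\subset Y$, put
$$d(A):=\dim Y-\dim H-\dim\operatorname{Spec}\C[A]^H.$$
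The proof of the lifting theorem uses the following two conditions. Neither
involves a level.
\begin{enumerate}
\item[(F)] On each $Y_i$, the stabilizers in $H$ are trivial on a dense open set
and finite on a big open set.
\item[(G)] There is no $A$ with $1\leq d(A)\leq m$.
\end{enumerate}

\begin{proposition}\label{pr:deep}
If $(Y,H)$ has a deep level, then (F) and (G) hold.
\end{proposition}

\begin{proof}
We work at the deep level. The set $\pi_i(Y\setminus U)$ has codimension at least
$c-m_i\geq2$ in $Y_i$. Suppose that $b$ lies outside this set and that $h\in H$
fixes $b$. Then $h$ fixes a point of $\pi_i^{-1}(b)\subset U$, so $h=1$. This
proves (F).

For (G), suppose that $d=d(A)\geq1$. Let $F$ be a general fiber of
$A\to\operatorname{Spec}\C[A]^H$. It has pure dimension $\dim H+d$, and
$F\setminus U$ has codimension at least $c$ in $F$. Hence the closure $\bar F$ of
$q(F\cap Y^{ss})$ in $X$ has dimension $d$.

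The fiber $F$ contains a unique closed orbit, which lies in the closure of every
orbit in $F$. If $F$ were contained in $Y^{ss}$, then $q$ would be constant on
$F$, contradicting $d\geq1$. So $F\setminus Y^{ss}$ is not empty.

Choose $d+1$ invariant sections of a power of the linearized line bundle which,
as sections on $X$, have no common zero on $\bar F$. Their common zero set in $F$
is exactly $F\setminus Y^{ss}$. This set therefore has codimension at most $d+1$
in $F$. We conclude that $d\geq c-1>m$.
\end{proof}

For generic orbits the two conditions can also be checked by counting dimensions
of adjoint orbits. For $\xi\in\mathfrak h$, put
$$\delta(\xi):=\tfrac12\dim(G\cdot\xi)-\dim(H\cdot\xi).$$
For a subtorus $S\subset H$, let $\delta(S)$ be the value of $\delta$ at a generic
element of the Lie algebra of $S$.

\begin{proposition}\label{pr:count}
Let $Y=G/B$, and suppose that $(Y,H)$ has a movable level. Assume that
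$\delta(\xi)\geq2$ for every nonzero nilpotent $\xi\in\mathfrak h$, and that
$\delta(S)\geq\dim S+2$ for every nontrivial subtorus $S\subset H$. Then (F) and
(G) hold.
\end{proposition}

\begin{proof}
At the movable level, a general fiber of $\pi_i$ is a line contained in $U$. As
in the previous proof, the general stabilizer on $Y_i$ is therefore trivial.

A point of $Y_i$ with infinite stabilizer is a zero of some nonzero
$\xi\in\mathfrak h$ which either generates a one-dimensional torus or is
nilpotent. Up to the action of $H$, there are finitely many such zero sets
$Y_i^\xi$. Each is the image of the zero set $Y^\xi$, which has codimension
$\frac12\dim(G\cdot\xi)$ in $Y$. For nilpotent $\xi$ this is Steinberg's dimension
formula \cite{St}.

The set $Y_i^\xi$ is preserved by the normalizer of the line $\C\xi$ in $H$. This
normalizer contains the centralizer of $\xi$, and has dimension one larger when
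$\xi$ is nilpotent. So the codimension of $H\cdot Y_i^\xi$ in $Y_i$ is at least
$\delta(\xi)-1$ in the torus case, and at least $\delta(\xi)$ in the nilpotent
case. Both numbers are at least $2$, which proves (F).

Now let $A$ be an invariant affine open set. The stabilizers of closed orbits in
$A$ are reductive and fall into finitely many conjugacy classes \cite{Lu}. They
lie in Borel subgroups of $G$, so their identity components are tori. Hence there
is a torus $S$ such that the set
$$A_S=\{y\in A: Hy\mbox{ is closed in }A,\ H_y^0=S\}$$
dominates $\operatorname{Spec}\C[A]^H$. If $S$ is trivial, a general fiber is a
single orbit, and $d(A)=0$. Otherwise, note that $A_S\subset Y^S$, and that the
centralizer $Z_H(S)$ acts on $A_S$ with orbits of dimension $\dim Z_H(S)-\dim S$.
Thus
$$\dim\operatorname{Spec}\C[A]^H\leq\dim Y^S-\dim Z_H(S)+\dim S.$$
This says that $d(A)\geq\delta(S)-\dim S\geq2$. Since $m=1$, (G) follows.
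\end{proof}

\section{The Fibrations Seen from the Reduced Space}\label{se:reduced}

In this section $(Y,H)$ and $(Y',H')$ satisfy (F) and (G), the varieties $X$ and
$X'$ are reductions at movable levels, and $f:X\dashrightarrow X'$ is a
pseudo-isomorphism. Primes mark the objects attached to $(Y',H')$.

The set $q(U)$ is big in $X$, because the preimage of a divisor of $X$ contains a
divisor of $Y^{ss}$. Since $U\to q(U)$ is a principal bundle for a connected
group, we have $\C(X)=\C(Y)^H$. For the same reason, the prime divisors of $X$
correspond to the $H$-invariant prime divisors of $Y$, and orders of vanishing
agree. We use $f$ to identify $\C(X)$ with $\C(X')$, and the divisors of $X$ with
those of $X'$. Put
$$\K_i:=\C(Y_i)^H\subset\C(X).$$
By Rosenlicht's theorem \cite{PV}, finitely many elements of $\K_i$ separate the
orbits in a dense open subset of $Y_i$. By (F), the field $\K_i$ has
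transcendence degree $\dim X-m_i$.

\begin{theorem}\label{th:fields}
Suppose that $m\leq m'$. Then for each $i\in I$ there is an index $j(i)\in I'$
with $\K_i=\K'_{j(i)}$. In particular $m_i=m'_{j(i)}$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{le:nested}
If $\K_i\subset\K_l$, then $i=l$.
\end{lemma}

\begin{proof}
Suppose that $i\neq l$, and let $\ell$ be a general line of type $l$. Then
$\pi_i(\ell)$ is a complete curve. It lies in the big open set $V_i\subset Y_i$ of
points with finite stabilizer. The functions which separate general orbits of
$Y_i$ belong to $\K_l$, so they are constant on $\ell$. Hence a dense subset of
$\pi_i(\ell)$ lies in a single orbit. Orbits are closed in $V_i$, since they all
have the same dimension, so the whole curve lies in that orbit. But the orbit is
a quotient of $H$ by a finite group, and is therefore affine. This is a
contradiction.
\end{proof}

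\begin{lemma}\label{le:inclusion}
If $m_i\leq m'$, then $\K_i\subset\K'_j$ for some $j\in I'$.
\end{lemma}

\begin{proof}
Choose finitely many generators of the field $\K_i$, and let $D\subset Y$ be the
union of their polar divisors. Then $D$ is $H$-invariant and is pulled back from
$Y_i$. Regular functions on $Y\setminus D$ are constant on the fibers of $\pi_i$,
so the ring $\C[Y\setminus D]^H$ has fraction field $\K_i$. Let $D'\subset Y'$ be
the invariant divisor corresponding to $D$. Then
$$\C[Y'\setminus D']^{H'}=\C[Y\setminus D]^H.$$
If $D'$ were ample, then $A'=Y'\setminus D'$ would be affine with $d(A')=m_i$,
contradicting (G). So $D'$ is pulled back from some $Y'_j$. Every regular function
on $Y'\setminus D'$ then comes from $Y'_j$, and $\K_i\subset\K'_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fields}]
Lemma \ref{le:inclusion} gives $\K_i\subset\K'_j$ for some $j$. Comparing
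transcendence degrees, we find $m'_j\leq m_i\leq m$. So the same lemma applies to
$f^{-1}$, and gives $\K'_j\subset\K_l$ for some $l\in I$. By Lemma
\ref{le:nested} we have $l=i$.
\end{proof}

We now turn this equality of fields into parallel transport. Choose a big open
set $O\subset q(U)$ which $f$ maps isomorphically onto a big open subset of
$q'(U')$, and identify $O$ with its image. Let $\Omega\subset Y$ and
$\Omega'\subset Y'$ be the preimages of $O$; they are big. By (F) we may shrink
$O$ so that all points of all the sets $\pi_i(\Omega)$ and $\pi'_j(\Omega')$ have
finite stabilizers. Define
$$E:=\{(y,y')\in\Omega\times\Omega':q(y)=q'(y')\}.$$
This is a principal $H'$-bundle over $\Omega$.

\begin{proposition}\label{pr:transport}
Suppose that $\K_i=\K'_j$. Then there is a holomorphic isomorphism of principal
bundles $\tau_i:p_1^*E\to p_2^*E$ over $\Omega_i$ which is the identity over the
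diagonal and which preserves the value of $\pi'_j(y')$.
\end{proposition}

\begin{proof}
On $\Omega$, the invariant subbundle $\ker d\pi_i$ meets the tangent spaces of the
$H$-orbits trivially, because stabilizers on $\pi_i(\Omega)$ are finite. So it
descends to a subbundle $\mathcal F\subset TO$ of rank $m_i$. At a general point,
$\mathcal F$ is the annihilator of the differentials of the elements of $\K_i$. In
the same way $\ker d\pi'_j$ descends to a subbundle $\mathcal F'\subset TO$. These
two subbundles agree on a dense open set, and hence everywhere.

Thus $\ker d\pi'_j$ is a connection on the principal bundle $\Omega'\to O$ in the
directions of $\mathcal F$. Let $\gamma$ be a path in a fiber of
$\pi_i:\Omega\to Y_i$. The path $q\gamma$ is tangent to $\mathcal F$. From any
initial point, it has a unique lift to $\Omega'$ along which $\pi'_j$ is constant.
This lifting is $H'$-equivariant.

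We claim that there is no holonomy. Let $\gamma$ be a loop, with a lift running
from $y'$ to $h'y'$. Then $h'$ fixes $\pi'_j(y')$. By (F), $h'=1$ whenever the
base point of $\gamma$ lies in a certain dense open set. Since $\pi_i$ is a fiber
bundle and $\Omega$ is open, every loop in a fiber is a limit of loops in nearby
fibers with such base points. So $h'=1$ for every loop, by continuity.

The fibers of $\pi_i:\Omega\to Y_i$ are Zariski open in flag manifolds, so they
are connected. Lifting any path from $y_1$ to $y_2$ therefore gives a well-defined
isomorphism $\tau_i$ at each point $(y_1,y_2)\in\Omega_i$. It is holomorphic,
because it is transport along the leaves of the holomorphic foliation
$\ker d(\pi_i,\pi'_j)$ of $E$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:classical}}

We prove the conclusions of Theorem \ref{th:main} under the hypotheses of Section
\ref{se:reduced}. By Proposition \ref{pr:deep}, this proves Theorem
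\ref{th:main}. Exchanging $f$ and $f^{-1}$ if necessary, we may assume that
$m\leq m'$.

By Theorem \ref{th:fields}, Proposition \ref{pr:transport} and Lemma
\ref{le:gallery}(1), the bundle $E$ has a section. In other words, there is a
holomorphic map
$$g:\Omega\to\Omega'\qquad\mbox{with}\qquad q'g=q.$$
For $h\in H$ we can write $g(hy)=\chi(h,y)g(y)$ with $\chi(h,y)\in H'$. By
Hartogs' principle, $\chi$ does not depend on $y$. So $\chi:H\to H'$ is a
holomorphic homomorphism, and it is algebraic because $H$ is reductive. The rule
$h'g(y)\mapsto h'\chi(H)$ defines a surjective holomorphic map
$\Omega'\to H'/\chi(H)$. The target is affine, since $\chi(H)$ is reductive, so it
is a point. Hence $\chi$ and $g$ are surjective.

Next we show that $m=m'$. At a point $(y_1,y_2)\in\Omega_i$, the transport of
$g(y_1)$ by $\tau_i$ differs from $g(y_2)$ by an element of $H'$. This defines a
holomorphic map $\Omega_i\to H'$. It is constant, because $\Omega_i$ is big in
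$Y\times_{Y_i}Y$, and it equals $1$ on the diagonal. Therefore
$$\pi'_{j(i)}\,g\,p_1=\pi'_{j(i)}\,g\,p_2\qquad\mbox{on }\Omega_i.$$
Suppose that some $j_0\in I'$ is not of the form $j(i)$. Let $\psi$ be the
projection of $Y'$ to the flag manifold of Picard number one defined by $j_0$. It
factors through $\pi'_j$ for every $j\neq j_0$. By Lemma \ref{le:gallery}(2), the
map $\psi g$ is constant, which contradicts the surjectivity of $g$. So every
index in $I'$ is some $j(i)$, and $m=m'$.

We may now exchange the two pairs, and obtain $g':\Omega'\to\Omega$ with $qg'=q'$.
The map $g'g$ has the form $y\mapsto h(y)y$, and $h:\Omega\to H$ is constant by
Hartogs' principle. The same holds for $gg'$. Thus $g$ is biholomorphic. Since
$\Omega$ and $\Omega'$ are big, $g$ identifies the spaces of anticanonical
sections of $Y$ and $Y'$. The anticanonical bundles are very ample, so $g$ extends
to an isomorphism $Y\to Y'$. We have $ghg^{-1}=\chi(h)$, so $gHg^{-1}=H'$.

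Two lifts of $f$ differ by a holomorphic map $\Omega\to H'$, which is constant.
This proves uniqueness. Conversely, any isomorphism $g$ with $gHg^{-1}=H'$ induces
a pseudo-isomorphism, since $U\cap g^{-1}(U')$ is big.

If $g(Y^{ss})=Y'^{ss}$, then $f$ is an isomorphism by the uniqueness of good
quotients. Suppose instead that $f$ is an isomorphism, and let $y\in Y^{ss}$.
Choose an invariant section $s'$ of a power of the line bundle on $Y'$ which
descends to $X'$ and does not vanish at $fq(y)$. We compare two divisors on
$Y^{ss}$: the pullback by $g$ of the zero divisor of $s'$ on $Y'$, and the pullback
by $fq$ of its zero divisor on $X'$. They agree on the big open set $\Omega$, so
they are equal. Hence $s'(g(y))\neq0$, and $g(y)\in Y'^{ss}$. The reverse inclusion
follows by symmetry. This completes the proof of Theorem \ref{th:main}.\qed

\medskip

We turn to Theorem \ref{th:classical}. It suffices to show that the levels are
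movable, to verify the hypotheses of Proposition \ref{pr:count}, and to compute
$N(H)/H$. We begin by counting roots.

\begin{lemma}\label{le:roots}
Let $G$ be simple of rank $r$, with trivial center.
\begin{enumerate}
\item If $1\neq t\in T$, then $\alpha(t)\neq1$ for at least $r$ positive roots
$\alpha$.
\item Suppose that $G$ is not of type $A_1$ or $A_2$. If $S\subset T$ is a
nontrivial subtorus, then at least $\dim S+2$ positive roots are nontrivial on
$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be the nonempty set of roots with $\alpha(t)\neq1$. Reflections in
roots of $\Psi$ preserve the span of $\Psi$, and reflections in the other roots
preserve $\Psi$ itself. The span is thus $W$-invariant, so it has dimension $r$.

For (2), we may conjugate $S$ so that the roots trivial on $S$ are those of a
standard Levi subgroup. At least $\dim S$ simple roots lie outside this subgroup.
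Let $\alpha$ be one of them, and let $\beta$ be a simple root adjacent to $\alpha$.
Then $\alpha+\beta$ and the highest root are two further roots outside the Levi
subgroup. They are distinct unless $G$ has type $A_2$.
\end{proof}

Consider case (a). Let $X^v=\overline{B^-vB}/B$, a Schubert variety of codimension
$\ell(v)$. The Hilbert--Mumford weight of a point is linear on each Weyl chamber
of one-parameter subgroups, so it is enough to test the rays of the chambers. It
follows that the non-stable set is the union of the translates $w^{-1}X^v$ for
which
\begin{equation}\label{eq:unstable}
\langle v\lambda,\omega_i^\vee\rangle\leq\langle w\mu,\omega_i^\vee\rangle
\qquad\mbox{for some }i.
\end{equation}
Among elements $v$ of length at most $1$, the left side is smallest for $v=s_i$.
So the stable set is big if and only if (\ref{eq:movable}) holds.

Averaging (\ref{eq:movable}) over $w$ gives
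$\langle s_i\lambda,\omega_i^\vee\rangle>0$. For $SU(2)$ this says $\lambda_2>0$.
For $SU(3)$ it says $\lambda_2>0$ and $\lambda_1+\lambda_3>0$. Both are
impossible, as $\lambda$ has trace zero, so types $A_1$ and $A_2$ do not occur. By
Lemma \ref{le:roots}(1), each of the finitely many fixed sets $Y^t$ with $t\neq1$
has codimension at least $2$. Hence the level is movable.

There are no nonzero nilpotent elements in $\mathfrak t$, and $\delta(S)$ is the
number of positive roots which are nontrivial on $S$. By Lemma \ref{le:roots}(2),
Proposition \ref{pr:count} applies. By Theorem \ref{th:demazure} we have
$N(T)/T=W\rtimes\Out(G)$.

Now consider case (b), where $Y=(G/B)^n$ and $H$ is the diagonal copy of $G$ in
$G^n$. The assumption $\dim X\geq2$ means that $n\geq5$ in type $A_1$, that
$n\geq4$ in type $A_2$, and that $n\geq3$ otherwise.

An element which fixes a stable point has finite order, so it is conjugate to some
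$t\in T$. Suppose that $t\neq1$, and that $k$ positive roots are nontrivial on $t$.
Then $Y^t$ has codimension $nk$, and the centralizer of $t$ has codimension $2k$ in
$H$. So $H\cdot Y^t$ has codimension at least $(n-2)k$, which is at least $2$ by
Lemma \ref{le:roots}(1). Hence the level is movable.

Here $\delta(\xi)=\frac{n-2}2\dim(H\cdot\xi)$. A nonzero adjoint orbit has
dimension $2$ in type $A_1$, and dimension at least $4$ in every other type. This
gives $\delta(\xi)\geq2$ for nilpotent $\xi\neq0$. It also gives $\delta(S)\geq3$
in type $A_1$ and $\delta(S)\geq4$ in type $A_2$, which is enough. In the other
types, Lemma \ref{le:roots}(2) gives $\delta(S)\geq\dim S+2$. So Proposition
\ref{pr:count} applies.

Finally, $\Aut(Y)=\Aut(G)^n\rtimes S_n$. An element of $\Aut(G)^n$ normalizes the
diagonal exactly when its components are equal. Thus $N(H)/H=S_n\times\Out(G)$,
and The\-o\-rem \ref{th:classical} is proved.\qed

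\begin{proof}[Proof of Corollary \ref{co:kernel}]
The kernel of $\kappa$ is the kernel of restriction to $Y^{ss}$, so it is
determined by $Y^{ss}$. Conversely, let $V$ be a Weyl translate of a Schubert
variety, with equivariant class $[V]$. If $V$ misses $Y^{ss}$, then $\kappa[V]=0$.
Otherwise $\kappa[V]$ is a positive multiple of the class of a subvariety of the
projective orbifold $X$, and so is not zero. The unstable set is a union of such
varieties $V$, so the kernel determines it. Hence an element of $W\rtimes\Out(G)$
preserves $\ker\kappa$ if and only if it preserves $Y^{ss}$.
\end{proof}

\section{Examples}

We work out one weight variety, and then show that polygon spaces satisfying our
hypotheses exist in every type.

\subsection{$SU(4)$ Weight Varieties}

Let $\mu=0$ and $\lambda_1>\lambda_2>0>\lambda_3>\lambda_4$. Condition
(\ref{eq:movable}) reads $\lambda_2>0$, $\lambda_1+\lambda_3>0$ and
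$-\lambda_3>0$, and it is satisfied. There are two chambers, according to the sign
of $\lambda_2+\lambda_3$. Their quotients are threefolds with Poincar\'e polynomial
$1+6t^2+6t^4+t^6$, whose cohomology rings are computed in \cite{Go}.

The two semistable sets are different. To see this, take $v$ of length $2$ with
$v\lambda=(\lambda_2,\lambda_3,\lambda_1,\lambda_4)$. By (\ref{eq:unstable}), the
variety $X^v$ is a component of the unstable set exactly when
$\lambda_2+\lambda_3<0$. Each semistable set is preserved by $W=S_4$, and the outer
automorphism exchanges them. By Theorem \ref{th:classical}, the two threefolds are
isomorphic, and the automorphism group of each is exactly $S_4$. On the wall
$\lambda_2+\lambda_3=0$, the automorphism group is $S_4\times\mathbb Z/2$.

\subsection{Equilateral Polygon Spaces}

Let $G$ be simple, with highest root $\theta$ and dual Coxeter number $h^\vee$. Let
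$\rho$ be half the sum of the positive roots.

\begin{theorem}\label{th:equilateral}
If $(n-2)(h^\vee-1)\geq3$, then
$$\Aut\big(\mathcal O_\rho^{\,n}\red G\big)=S_n\times\Out(G).$$
\end{theorem}

The hypothesis means that $n\geq5$ in type $A_1$, that $n\geq4$ in types $A_2$ and
$B_2$, and that $n\geq3$ otherwise. In type $A_1$ this is the result of \cite{BM}.

\begin{proof}
The level is anticanonical, so it is preserved by $S_n\times\Out(G)$. By Theorem
\ref{th:classical}, we need only show that the stable set is big.

Let $\xi\neq0$ be a dominant one-parameter subgroup of $H=G$. Let $C$ be the set of
points which flow under $\xi$ to a given fixed component. Let $N^+$ and $-N^-$ be
the sums of the positive and the negative weights of $\xi$ on $TY$ along this
component. By the Hilbert--Mumford criterion, the non-stable set is the union of
the countably many sets $H\cdot C$ with $N^-\geq N^+$. Since
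$N^++N^-=2n\rho(\xi)$, these satisfy $N^-\geq n\rho(\xi)$.

Suppose that one of them has codimension at most $1$. Then at a general point
$y\in C$, the subspace $\mathfrak h\cdot y+T_yC$ has codimension at most $1$ in
$T_yY$. Grade $\mathfrak a=\mathfrak g^n$ and $\mathfrak h$ by the weights of
$\xi$. The set $C$ is an orbit of the parabolic subgroup with Lie algebra
$\mathfrak a_{\geq0}$, and this subgroup preserves $\mathfrak a_{>-k}$ for each
$k\geq1$. So the dimension of $T_yY/\mathfrak a_{>-k}\cdot y$ is the number $n_k$
of weights which are at most $-k$. The image of $\mathfrak h_{\leq-k}$ in this
quotient has codimension at most $1$, so $n_k\leq\dim\mathfrak h_{\leq-k}+1$.
Summing over $1\leq k\leq\theta(\xi)$ gives $N^-\leq2\rho(\xi)+\theta(\xi)$, and
hence
$$(n-2)\rho(\xi)\leq\theta(\xi).$$
There are $h^\vee-2$ disjoint pairs of positive roots with sum $\theta$, so
$2\rho(\xi)\geq(h^\vee-1)\theta(\xi)$. Together these inequalities give
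$(n-2)(h^\vee-1)\leq2$, a contradiction.
\end{proof}

\subsection{Degenerate Orbits}\label{se:degenerate}

Theorem \ref{th:main} applies to polygons with sides on arbitrary orbits, once
there are enough sides.

\begin{proposition}
Let $G$ be simple with trivial center and $N$ positive roots. Let
$Y=G/P_1\times\dots\times G/P_n$, where the $P_p$ are any proper parabolic
subgroups, and let $H=G$ act diagonally. If $n\geq4N+4$, then the anticanonical
level is deep.
\end{proposition}

\begin{proof}
Keep the notation of the previous proof. The Levi subgroup of $P_p$ acts
faithfully on the nilradical. So at any $T$-fixed point of $G/P_p$, the root
$\theta$ is a tangent weight up to sign, or else a difference of two tangent
weights. Each factor therefore contributes at least $\theta(\xi)$ to $N^++N^-$.

If $N^-\geq N^+$, it follows that at least $n/2$ weights are negative, so $C$ has
codimension at least $n/2$. A Borel subgroup of $H$ preserves $C$, so $H\cdot C$
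has codimension at least $n/2-N$. For $1\neq t\in T$, the set $H\cdot Y^t$ has
codimension at least $n-2N$. Thus $c\geq N+2\geq m+2$.
\end{proof}

Some hypothesis of this kind is necessary. Take $Y=(\C P^2)^6$ and $H=PGL_3$, with
equal weights. A configuration fails to be stable when two points coincide or four
are collinear, and stable configurations have trivial stabilizer. So $c=2=m$. The
quotient is a double cover of $\C P^4$, and its covering involution is Coble's
association \cite{DO}. This involution commutes with the permutations of the
points. Since $N(H)/H=S_6$ has trivial center, the involution does not lift to
$Y$.

\end{document}
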